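\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{A note on consecutive cycle lengths in critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $k\geq4$, every non-complete $(k+1)$-critical graph contains $k+1$ cycles of consecutive lengths, and hence cycles of all lengths modulo $q$ for every $q\leq k+1$. Both bounds are best possible. This strengthens a theorem of Huo and a theorem of Gao, Huo and Ma, and confirms for $k\geq4$ a statement proposed by the latter authors.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable. A question of Moore and West \cite{MW} asks whether $K_{k+1}$ is the only $(k+1)$-critical graph with no cycle of length $2$ modulo $k$. For $k\geq6$, Gao, Huo and Ma deduced a positive answer from the following result.

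\begin{theo}[\cite{GHM} Theorem 1.2]\label{ghm}
For $k\geq6$, a graph of chromatic number $k+1$ either has a block isomorphic to $K_{k+1}$ or contains $k$ cycles of consecutive lengths.
\end{theo}

Huo then settled the cases $k=4,5$ of the question.

\begin{theo}[\cite{Huo} Theorem 1.2]\label{huo}
If $k\in\{4,5\}$ and $G$ is a $(k+1)$-critical graph other than $K_{k+1}$, then the cycle lengths of $G$ cover all residues modulo $k$.
\end{theo}

Later, Lin, Wang and Zhou \cite{LWZ} (for $k\geq6$) and Li and Zhan \cite{LZ} (for $k=4,5$) found $k$ consecutive cycle lengths in all $3$-connected non-bipartite graphs of minimum degree at least $k$ and order at least $k+2$. Gao, Huo and Ma \cite[Section 1]{GHM} suggested that non-complete $(k+1)$-critical graphs should always have $k+1$ consecutive cycle lengths. We prove this for all $k\geq4$.

\begin{theo}\label{main}
For $k\geq4$, every non-complete $(k+1)$-critical graph contains $k+1$ cycles of consecutive lengths.
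\end{theo}

\begin{coro}\label{mod}
For $k\geq4$ and $2\leq q\leq k+1$, every non-complete $(k+1)$-critical graph contains cycles of all lengths modulo $q$.
\end{coro}

Theorem \ref{huo} is the case $q=k\in\{4,5\}$ of Corollary \ref{mod}. Both new statements are sharp for every $k\geq 4$. As noted in \cite{GHM}, the join of $K_{k-2}$ and $C_5$ is $(k+1)$-critical and its cycle lengths are exactly $3,\ldots,k+3$; none of these is $2$ modulo $k+2$.

We do not settle the case $k=3$. In that case, Chen and Ning \cite{CN} constructed arbitrarily large $4$-critical graphs with only four consecutive cycle lengths.

Section \ref{notation} contains the notation. In Section \ref{key} we prove the key lemma, on path lengths in graphs without $K_4^-$. Section \ref{triangle} uses it to treat graphs with a triangle, where only the minimum degree matters. Sections \ref{five} and \ref{six} treat triangle-free graphs for $k=4$ and $k\geq5$, respectively, and Theorem \ref{main} is deduced at the end of Section \ref{six}.

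\section{Notation}\label{notation}

Graphs are finite and simple. For $S\subseteq V(G)$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbor in $S$. The graph $K_4^-$ is $K_4$ minus an edge, and \emph{$F$-free} means having no subgraph isomorphic to $F$. We write $[a,b]=\{a,a+1,\ldots,b\}$.

Let $F$ be a connected graph with at least two vertices and a specified vertex $y$. A \emph{pendant block} of $F$ is a pair $(B,b)$, where $B$ is a block of $F$, $b\in V(B)$ is $y$ or a cut-vertex of $F$, and $B-b$ contains neither $y$ nor a cut-vertex of $F$. Such a pair always exists.

A \emph{chain} is a finite non-empty set of integers in which successive elements differ by at most two. Its \emph{span} is its maximum minus its minimum. The sumset of chains of spans $s$ and $s'$ is a chain of span $s+s'$, and it is an interval if one of the two chains is an interval of positive span. A \emph{family of span $s$} is a set of paths whose lengths form a chain of span at least $s$.

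A \emph{rooted graph} $(G,x,y)$ is a graph with two distinct roots $x,y$. It is \emph{$2$-connected} if $G+xy$ is, and its \emph{minimum degree} is the least degree of a non-root. We use the following extension, by Chiba, Ota and Yamashita, of a theorem of Gao, Huo, Liu and Ma \cite{GHLM}.

\begin{theo}[\cite{COY} Theorem 3]\label{adm}
Let $d\geq2$, let $(G,x,y)$ be a $2$-connected rooted graph and let $z\in V(G)$. Suppose that $V(G)-\{x,y,z\}$ is non-empty and all its vertices have degree at least $d$. Then there are $d-1$ paths between $x$ and $y$, each of length at least two, whose lengths form an arithmetic progression with difference one or two.
\end{theo}

In particular the roots are joined by a family of span $d-2$. This conclusion is trivially true for $d<2$ as well.

For disjoint sets $D,X,Y\subseteq V(G)$, let $G[D;X,Y]$ be the rooted graph obtained from $G[D]$ by adding a first root adjacent to $N_G(X)\cap D$ and a second root adjacent to $N_G(Y)\cap D$. We omit braces around single vertices. A path between the roots gives a path of the same length in $G$ from $X$ to $Y$ with all internal vertices in $D$. The \emph{loss} of $v\in D$ is its degree in $G$ minus its degree in $G[D;X,Y]$, and the loss of $G[D;X,Y]$ is the largest loss of a vertex of $D$.

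The rooted graph $G[D;X,Y]$ is $2$-connected provided that $G[D]$ is connected, both $X$ and $Y$ have neighbors in $D$, and for every $c\in D$ each component of $G[D]-c$ has a neighbor in $X\cup Y$. The last condition holds in each of the following situations:
\begin{itemize}
\item $D$ is a component of $F-(X\cup Y)$ for a $2$-connected subgraph $F$ containing $X\cup Y$;
\item $G[D]$ is $2$-connected, and $X$ and $Y$ have distinct neighbors in $D$;
\item one of $X,Y$ is a single vertex $b$, and $G[D\cup\{b\}]$ is an edge or is $2$-connected.
\end{itemize}

\section{Key lemma}\label{key}

The next lemma gains one over the span given by Theorem \ref{adm}. Contracting the neighborhood of a root, and using small complete bipartite subgraphs when this fails, are ideas from \cite{LM,GHLM,COY}. The extremal choice in Claim \ref{cherry} is in the spirit of Bondy and Vince \cite{BV}.

\begin{lem}\label{keylemma}
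Let $k\geq4$ and let $(G,x,y)$ be a $2$-connected rooted graph of minimum degree at least $k$. If $G-x$ is $K_4^-$-free, then $x$ and $y$ are joined by a family of span $k-1$ not using the edge $xy$.
\end{lem}

\begin{proof}
Take a counterexample with $|V(G)|$ minimum. We may assume that $xy\notin E(G)$. Put $H=G-x$ and $N=N_G(x)$. Note that $|V(G)|\geq5$.

\begin{claim}\label{conn}
The graph $G+xy$ is $3$-connected, and so $H$ is $2$-connected. Moreover, $N_H(y)$ does not consist of two adjacent vertices.
\end{claim}

\begin{proof}[Proof of Claim \ref{conn}]
If $\{u,v\}$ separates $G+xy$, then some component $D$ of $(G+xy)-\{u,v\}$ contains neither root. By Menger's theorem we may assume that there are disjoint paths from $x$ to $u$ and from $y$ to $v$; they avoid $D$. The smaller rooted graph $G[D;u,v]$ satisfies the hypotheses of the lemma. Its family of span $k-1$ extends to one between $x$ and $y$, a contradiction.

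Suppose that $N_H(y)=\{u,v\}$ and $uv\in E(H)$. A component $D$ of $G-\{x,y,u,v\}$ is adjacent to each of $x,u,v$. No vertex of $D$ is adjacent to both $u$ and $v$, so $G[D;x,\{u,v\}]$ has loss zero and yields a family of span $k-2$. Each of $u,v$ is joined to $y$ by paths of lengths $1$ and $2$ in the triangle $uvy$. This gives span $k-1$, a contradiction.
\end{proof}

\begin{claim}\label{core}
Let $Q\subseteq H-y$ be either a $4$-cycle with at least three vertices in $N$, or a $K_{2,3}$ whose larger side is contained in $N$. Then $N_H(y)\subseteq V(Q)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{core}]
Otherwise the component of $H-V(Q)$ containing $y$ has a pendant block $(B,b)$. Put $D=V(B)-\{b\}$. Some path from $y$ to $b$ in this component avoids $D$. So it is enough to join $b$ to $x$ by a family of span $k-1$ in $G[V(B\cup Q)\cup\{x\}]$. As $H$ is $2$-connected, the set $X=N_H(D)\cap V(Q)$ is non-empty.

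Suppose that $Q=K_{2,3}$ and $X$ meets its larger side $X'$. A vertex of $D$ with neighbors in both sides of $Q$ has only one in each, since $H$ is $K_4^-$-free. Hence $G[D;X',b]$ has loss at most three and yields a family of span $k-5$. Every vertex of $X'$ is joined to $x$ through $Q$ by paths of lengths $1,3,5$, which gives span $k-1$.

In all other cases, each vertex of $D$ has at most two neighbors in $Q$, and each vertex of $X$ is joined to $x$ through $Q$ by paths of lengths $2$ and $4$. If $G[D;X,b]$ has loss at most one, we obtain span $(k-3)+2$. Otherwise some $u\in D\cap N$ has two neighbors in $Q$, and $u$ is joined to $x$ by paths of lengths $1,3,5$ with internal vertices in $Q$. In $B$, the vertices $u$ and $b$ are joined by a family of span $k-5$. This is trivial for $k\leq5$, and for $k\geq6$ it follows from Theorem \ref{adm}, as the vertices of $D$ have degree at least $k-3$ in $B$. Again we obtain span $k-1$.
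\end{proof}

Call a path of length two in $H-y$ a \emph{cherry} if both its ends lie in $N$.

\begin{claim}\label{cherry}
There is a cherry $twt'$ such that $H-\{t,w,t'\}$ is connected and is adjacent to each of $t,w,t'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cherry}]
If there is no cherry, put $y'=y$ and $U=V(H)-\{y\}$. Otherwise choose a maximal set $Y\ni y$ such that $H[Y]$ is connected and $H-Y$ contains a cherry $twt'$. By maximality, every cherry of $H-Y$ contains $N_H(Y)$. Put $U=V(H)-(Y\cup N_H(Y))$. If $U$ is empty, the claim holds. So assume that it is not, and choose $y'\in N_H(Y)$, with $y'=w$ if possible.

In both situations, $N_H(U)\subseteq N\cup\{y'\}$ and each vertex of $U$ has at most one neighbor in $N-\{y'\}$. Also, some path $P$ from $y$ to $y'$ in $H$ has no vertex other than $y'$ in $U\cup N_H(U)$. Since $k\geq4$, every vertex of $U$ has a neighbor in $U-N$. Let $D$ be a component of $H[U-N]$. Then $N_G(D)\subseteq N\cup\{y'\}$, and $|N_G(D)|\geq3$ by Claim \ref{conn}.

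If $y'\in N_G(D)$, let $P'=P$. Otherwise let $P'$ be a shortest path in $H$ from $y$ to $N_G(D)$. Let $y''$ be the last vertex of $P'$ and put $X=N_G(D)-\{y''\}$, so that $X\subseteq N-\{y'\}$. Then $G[D;X,y'']$ has loss zero, is smaller than $G$, and satisfies the hypotheses of the lemma. We extend the paths of its family of span $k-1$ by $P'$ and by an edge to $x$, and reach a contradiction.
\end{proof}

Fix such a cherry. Put $F=H-w$ and $S=N\cap N_H(w)$. Then $F$ is connected and $t,t'\in S$.

\begin{claim}\label{pend}
Let $(B_1,b_1)$ be a pendant block of $F$ and let $D_1=V(B_1)-\{b_1\}$. Any two of $b_1,w,x$ are joined by a family of span $k-3$ with internal vertices in $D_1$, and by a family of span $k-2$ in $G[D_1\cup\{b_1,w,x\}]$. Moreover, the vertex $b_1$ is the same for all pendant blocks of $F$.
\end{claim}

\begin{proof}[Proof of Claim \ref{pend}]
Write $\{b_1,w,x\}=\{p,q,z\}$. We have $|D_1|\geq2$ since $k\geq4$. By Claim \ref{conn}, $N_G(D_1)=\{p,q,z\}$ and $G[D_1;p,q]$ is $2$-connected. Its loss is at most one, which gives the first family. If $z$ has just one neighbor in $D_1$, take this neighbor as the exceptional vertex in Theorem \ref{adm}. Otherwise apply the theorem to $G[D_1\cup\{z\};p,q]$ with $z$ exceptional. This gives the second family.

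Suppose that $(B_2,b_2)$ is a pendant block with $b_2\neq b_1$. By symmetry, assume that $b_1$ is at least as close to $y$ in $F$ as $b_2$. Go from $y$ to $b_1$ by a shortest path of $F$, then to $w$ through $D_1$, and then to $x$ through $B_2$. This gives span $(k-3)+(k-2)\geq k-1$, a contradiction.
\end{proof}

The vertex $t$ has degree at least two in $F$, and by Claim \ref{cherry} it is not a cut-vertex of $F$. So it lies in a $2$-connected block $B$ of $F$. Let $a$ be the vertex of $B$ closest to $y$ in $F$. By Claim \ref{pend}, $B-a$ contains at most one cut-vertex of $F$. Let $b$ be this cut-vertex if it exists, and let $b=a$ otherwise. Put $I=V(B)-\{a,b\}$. Then $t\in I$, and all neighbors of vertices of $I$ lie in $V(B)\cup\{w,x\}$.

\begin{claim}\label{inS}
$I\subseteq S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{inS}]
Otherwise some component $D$ of $B-(S\cup\{a\})$ has a vertex other than $b$. Take a path from $y$ to $D$ in $H-\{t,w,t'\}$. It enters $B$ at $a$ and then stays in $B$. Let $P$ be its segment from $y$ to its first vertex $y'$ in $N_B(D)$, and put $X=N_B(D)-\{y'\}$. If $a\in N_B(D)$ then $y'=a$, so $X\subseteq S$ in any case. Since $B$ is $2$-connected and $a,t\notin D$, the set $X$ is non-empty and $G[D;X,y']$ is $2$-connected.

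Each $s\in X$ is joined to $x$ by the paths $sx$ and $swt''x$, where $t''\in\{t,t'\}-\{s\}$. These avoid $P$ and $D$. If every vertex of $D-\{b\}$ has loss at most one, then Theorem \ref{adm} gives span $(k-3)+2$, a contradiction.

So some $v\in D-\{b\}$ has loss at least two. As $v\notin S$, it is adjacent to at most one of $w,x$, and hence it has at least two neighbors in $X$. Then $vw\notin E(H)$, since $H$ is $K_4^-$-free. Thus either $v$ has three neighbors in $X$, or $v\in N$ and $v$ has two neighbors in $X$. Together with $v$ and $w$, these neighbors form a subgraph $Q$ as in Claim \ref{core}, and so $N_H(y)\subseteq V(Q)$.

As $P$ avoids $Q$, it follows that $y'=y$. Hence $y\in V(B)$ and $y$ has a neighbor in $D$, which must be $v$. It has a second neighbor $s$ in $B$, and $s\in V(Q)\cap X$ is adjacent to $v$. A third neighbor of $y$ in $Q$ would create a $K_4^-$. So $N_H(y)=\{v,s\}$, contrary to Claim \ref{conn}.
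\end{proof}

Each vertex of $I$ has at least two neighbors in $B$. Since $I\subseteq N_H(w)$, at most one of them is in $I$, and two adjacent vertices of $I$ have no common neighbor in $B$. It follows that $a\neq b$. Choose a pendant block $(B_1,b_1)$ of $F$ such that $b$ separates $D_1=V(B_1)-\{b_1\}$ from $y$. We start with a fixed path from $y$ to $a$ in $F$ and continue as follows, using Claim \ref{pend}.
\begin{itemize}
\item Suppose that $u,u'\in I$ are adjacent. One of them, say $u$, is adjacent to $a$. Take $auw$ or $auu'w$, followed by a family of span $k-2$ from $w$ to $x$.
\item Suppose that $I$ is independent and contains distinct vertices $u,u'$. Both are adjacent to $a$ and $b$. Take $auw$ or $aubu'w$, followed by a family of span $k-3$ from $w$ to $x$ through $D_1$.
\item Suppose that $I=\{t\}$, so that $B$ is a triangle. Take $ab$ or $atb$, then a fixed path from $b$ to $b_1$ in $F$, and then a family of span $k-2$ from $b_1$ to $x$.
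\end{itemize}
Each case gives span $k-1$. This contradiction proves Lemma \ref{keylemma}.
\end{proof}

\section{Graphs with a triangle}\label{triangle}

Under the hypotheses of the next theorem, $k$ consecutive cycle lengths were found in \cite{GHM}. The bound on the order is clearly necessary for $k+1$.

\begin{theo}\label{tri}
Let $k\geq4$. Every $2$-connected graph of minimum degree at least $k$ and order at least $k+3$ that contains a triangle has $k+1$ cycles of consecutive lengths.
\end{theo}

Following Luo, Ma and Zhao \cite{LMZ}, we work with a largest \emph{trigonal} subgraph. A trigonal graph is a triangulated polygon, and the polygon is its \emph{boundary}. Part (i) below is \cite[Proposition 3.2]{LMZ}.

\begin{lem}\label{trig}
Let $T$ be a trigonal graph of order $t$, and let $u,v$ divide its boundary into arcs of lengths $d$ and $t-d$.
\begin{itemize}
\item[(i)] $T$ has paths from $u$ to $v$ of all lengths between $d$ and $t-d$.
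\item[(ii)] If $t\geq5$, then $T$ has paths from $u$ to $v$ of three consecutive lengths.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $t$. The trigonal graphs of orders $3$ and $5$ are unique, and for them (i) and (ii), respectively, are checked directly. For larger $t$, delete a vertex $e$ of degree two; the remaining graph is trigonal. If $e\notin\{u,v\}$, apply induction to $u,v$. If $e=u$, say, apply it to $u',v$, where $u'\neq v$ is a neighbor of $u$, and add the edge $uu'$. Together with the two boundary arcs, this gives the required paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Let $G$ be a counterexample, so its cycle lengths contain no interval of span $k$.

Suppose that $\{u,v\}$ separates $G$. Choose distinct components $D_1,D_2$ of $G-\{u,v\}$ such that $G[D_1\cup\{u,v\}]$ contains a triangle, and apply Theorem \ref{adm} to both $G[D_i;u,v]$. If the progression for $D_2$ has difference one, we get an interval of cycle lengths of span at least $2(k-2)\geq k$. Otherwise this progression has span $2(k-2)$. Linking $u$ and $v$ to the triangle by disjoint paths gives two paths from $u$ to $v$ of consecutive lengths that avoid $D_2$, and we get an interval of span $2k-3$. So $G$ is $3$-connected.

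Let $X,Y$ be disjoint subsets of $Q\subseteq V(G)$. An interval $J$ is \emph{available} for $(X,Y)$ if every vertex of $X$ is joined to every vertex of $Y$ by paths in $G[Q]$ of all lengths in $J$.

\begin{claim}\label{tool}
Suppose that an interval of span $g\geq2$ is available for $(X,Y)$. Then there is no $D\subseteq V(G)-Q$ such that $G[D;X,Y]$ is $2$-connected and has loss at most $g-2$. If $|D|\geq2$, one vertex of $D$ may be exempted from the bound on the loss.
\end{claim}

\begin{proof}[Proof of Claim \ref{tool}]
Theorem \ref{adm} would give a family of span $k-g$ from $X$ to $Y$ through $D$. Closing these paths in $G[Q]$ gives an interval of cycle lengths of span at least $k$.
\end{proof}

Since $G$ is $3$-connected, $G[D;X,Y]$ is $2$-connected whenever $D$ is a component of $G-Q$ that is adjacent to both $X$ and $Y$ and has at most one neighbor outside $X\cup Y$. This covers all applications in Cases 1 and 2 below.

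Let $T$ be a trigonal subgraph of $G$ of maximum order $t$, with boundary $C$. By Lemma \ref{trig}, $T$ has cycles of all lengths in $[3,t]$. So $t\leq k+2<|V(G)|$. By maximality, no vertex outside $T$ is adjacent to two consecutive vertices of $C$.

\medskip
\noindent\textbf{Case 1.} $t=3$.

Now $G$ is $K_4^-$-free. Let $V(T)=\{a,b,c\}$ and let $D$ be a component of $G-V(T)$. Then $G[D;\{a,b\},c]$ has loss zero, and Lemma \ref{keylemma} gives a family of span $k-1$. Closing it in $T$ by paths of lengths $1$ and $2$ gives a contradiction.

\medskip
\noindent\textbf{Case 2.} $t=4$.

Suppose that $Q$ is a clique of order four. Each vertex outside $Q$ has at most one neighbor in $Q$, and $[1,3]$ is available for every partition of $Q$ into two parts. Choosing both parts adjacent to a component of $G-Q$ contradicts Claim \ref{tool}. So $G$ is $K_4$-free.

Let $ab$ be an edge whose set $P$ of common neighbors has size at least two. Then $P$ is independent, and since $t=4$,
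\begin{equation}\label{book}
\text{no vertex outside $\{a,b\}$ has neighbors in both $\{a,b\}$ and $P$.}
\end{equation}
We consider four possibilities, assuming each time that the earlier ones do not occur.

\smallskip
(a) \emph{Two adjacent vertices $v,v'\notin\{a,b\}$ have two common neighbors in $P$.}
Put $S=\{a,b,v,v'\}$. Let $R=\{c,d,e\}$ consist of three common neighbors of $S$ if there are three, and let $R=\{c,d\}$ consist of the two common neighbors otherwise. Put $Q=S\cup R$ and $r=|R|$. The paths
\[
ac,\quad abc,\quad adbc,\quad advv'c,\quad abdvv'c,\quad\text{and, if $r=3$,}\quad adbevv'c
\]
show by symmetry that $[1,r+3]$ is available for $(S,R)$. In particular $G[Q]$ has cycles of all lengths in $[3,|Q|]$, so $|Q|\leq k+2$ and $G-Q$ has a component $D$. By \eqref{book} for $ab$ and for $vv'$, no vertex of $D$ has neighbors in both $S$ and $R$. Each of the following contradicts Claim \ref{tool}.
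\begin{itemize}
\item If $D$ is adjacent to both $S$ and $R$, then $G[D;S,R]$ has loss at most $r$.
\item If $N_G(D)\subseteq S$, use $(\{a,b\},\{v,v'\})$. The loss is at most $r-1$. The interval $[2,r+3]$ is available, by the paths $acv$, $abcv$, $abcv'v$, $acbdv'v$ and, if $r=3$, $acbdv'ev$.
\item If $N_G(D)\subseteq R$, then $r=3$, and we use $(c,\{d,e\})$. The loss is at most one. The interval $[2,5]$ is available, by the paths $cad$, $cabd$, $caebd$, $cabevd$.
\end{itemize}

(b) \emph{Some $v\notin\{a,b\}$ has three neighbors $c,d,e\in P$.}
Put $Q=\{a,b,v,c,d,e\}$. As $c$ has only three neighbors in $Q$, it is adjacent to a component $D$ of $G-Q$. Since (a) fails, a vertex of $D$ adjacent to $v$ has at most one neighbor in $\{c,d,e\}$. If $D$ is adjacent to $\{a,b\}$, use $(\{a,b\},\{c,d,e\})$. The loss is at most two, and $[1,5]$ is available by the paths $ac$, $abc$, $adbc$, $abdvc$, $adbevc$. Otherwise use $(c,\{d,e\})$. The loss is at most one, and $[2,5]$ is available as in (a). Both contradict Claim \ref{tool}.

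\smallskip
(c) \emph{Some $v\notin\{a,b\}$ has two neighbors $c,d\in P$.}
Put $X=\{a,b\}$, $Y=\{c,d\}$ and $Q=X\cup Y\cup\{v\}$. Then $[1,4]$ is available for $(X,Y)$. Since (a) and (b) fail, the neighbors in $Q$ of a vertex outside $Q$ form a proper subset of $X\cup\{v\}$ or of $Y\cup\{v\}$. By Claim \ref{tool}, no component of $G-Q$ is adjacent to both $X$ and $Y$. As $a$ and $c$ have neighbors outside $Q$, there are components $D_1,D_2$ with $N_G(D_1)=X\cup\{v\}$ and $N_G(D_2)=Y\cup\{v\}$. Both $G[D_1;X,v]$ and $G[D_2;Y,v]$ have loss at most one. Join their families at $v$ and close them by paths of lengths $1,2,3$ in $G[X\cup Y]$. This gives an interval of span at least $2(k-3)+2\geq k$, a contradiction.

\smallskip
(d) \emph{Every vertex outside $\{a,b\}$ has at most one neighbor in $P$.}
Put $Q=P\cup\{a,b\}$. Each vertex outside $Q$ has at most one neighbor in $Q$. Take $c\in P$ and a component $D$ of $G-Q$ adjacent to $c$. If $D$ is adjacent to $\{a,b\}$, use $(\{a,b\},P)$ and $[1,3]$. Otherwise $|P|\geq3$, and we use $(c,P-\{c\})$ and $[2,4]$. The loss is zero, contrary to Claim \ref{tool}.

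\medskip
\noindent\textbf{Case 3.} $t\geq5$.

We begin with two remarks on the case $t=6$, where we write $C=c_1c_2\ldots c_6c_1$. Since $T$ has a triangle, one of the triples $\{c_1,c_3,c_5\}$ and $\{c_2,c_4,c_6\}$ contains an edge. Also, if one triple contains an edge of $G$, then two vertices of the other triple are joined by a path of length five in $G[V(T)]$. For instance, the edge $c_2c_4$ gives $c_1c_6c_5c_4c_2c_3$.

We show that some component of $G-V(T)$ has minimum degree at least two. Each vertex outside $T$ has at most $\lfloor t/2\rfloor$ neighbors in $T$. So every component will do, unless $k=4$, $t=6$ and some vertex outside $T$ is adjacent to a whole triple, say $c_1,c_3,c_5$. In this case $G$ has no $7$-cycle. By the two remarks, $\{c_2,c_4,c_6\}$ is independent and has no common neighbor outside $T$. Thus $c_2$ is adjacent to a component of $G-V(T)$. This component is not adjacent to $c_1$, since otherwise Lemma \ref{trig}(i) gives five consecutive cycle lengths. So each of its vertices has at most two neighbors in $T$, as required.

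Let $B$ be an end-block of such a component; it is $2$-connected. Let $b$ be the cut-vertex of the component in $B$, or any vertex of $B$ if there is none. Let $M$ be the set of neighbors of $B-b$ in $T$, and put $m=|M|$. By $3$-connectivity, $m\geq2$ and at least two vertices of $B-b$ have neighbors in $T$. Call a pair of vertices of $M$ \emph{valid} if they have distinct neighbors in $B-b$. Thus a pair is invalid only if both vertices have the same unique neighbor in $B-b$. Unless stated otherwise, we apply Claim \ref{tool} with $Q=V(T)$ and $D=V(B)$. The vertex $b$ is always exempted.

Suppose that $p,q\in M$ are consecutive on $C$. They form a valid pair. Let $Y$ consist of the two neighbors of $p$ on $C$. Then $[1,t-1]$ is available for $(p,Y)$, and the loss is at most
\[
\max\{\lfloor t/2\rfloor-1,\ \lceil(t-3)/2\rceil\}\leq t-4,
\]
a contradiction. Hence $M$ divides $C$ into $m$ arcs of length at least two.

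For a valid pair $(p,q)$ the loss is at most $m-2$, so no interval of span $m$ is available for it. If $m=2$, then $M$ is a valid pair, contrary to Lemma \ref{trig}(ii). So $m\geq3$. At least two of the $m$ arcs have valid pairs of ends, as otherwise only one vertex of $B-b$ would be adjacent to $T$. The shorter of two such arcs has length $d$ with $2d+2(m-2)\leq t$. By Lemma \ref{trig}(i), an interval of span $2m-4$ is available for its ends $p,q$. Therefore $m=3$, say $M=\{p,q,s\}$.

Suppose that some pair is invalid, say $p$ and $s$ have the same unique neighbor $u$ in $B-b$. With $Q=V(T)\cup\{u\}$, an interval of span two is available for $(u,q)$. The rooted graph $G[V(B)-\{u\};u,q]$ is $2$-connected, and its non-roots other than $b$ have loss zero. This contradicts Claim \ref{tool}.

So all three pairs are valid. If $t\geq7$, the ends of a shortest arc have an available interval of span at least $t-2\lfloor t/3\rfloor\geq3$. If $t=6$, the two remarks and Lemma \ref{trig}(i) show that $[1,4]$ or $[2,5]$ is available for some pair in $M$. This contradiction proves Theorem \ref{tri}.
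\end{proof}

\section{Graphs of chromatic number five}\label{five}

This section is devoted to the following result.

\begin{theo}\label{thmfive}
Every triangle-free graph of chromatic number at least five contains five cycles of consecutive lengths.
\end{theo}

Here and in Section \ref{six} we close paths through a breadth first search tree, as in \cite{V,KSV}. Periodic patterns on the odd cycles of a level were used for $6$-chromatic graphs in \cite{GHM,Huo}. The new step is to move one suitable vertex of each such cycle to the color classes of the neighboring levels.

Let $G$ be connected and triangle-free, and let $T$ be a breadth first search tree with levels $L_0,L_1,\ldots$. Write $p(v)$ for the parent of $v$, and $G_i$ for the subgraph induced by $\bigcup_{j\geq i}L_j$. The \emph{upper neighbors} of $v\in L_i$ are its neighbors in $L_{i-1}$.

Suppose that $W\subseteq L_i\cup L_{i+1}$ contains two adjacent vertices of $L_i$. Its deepest common ancestor $r$ lies in $L_{i-h}$ for some $h\geq2$. Let $A$ consist of one child of $r$ that has a descendant in $W$, together with all descendants of this child. Let $B$ consist of the other proper descendants of $r$. We call $A,B$ the \emph{parts} for $W$; both meet $W$. Vertices outside $A\cup B\cup\{r\}$ are \emph{foreign}. An integer $j$ is \emph{realized} if $G$ has a cycle of length $2h+j$. An \emph{$A$-$B$ path} is a path with one end in each part. Closing paths in $T$ gives the following facts, in which $A$ and $B$ play symmetric roles.
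\begin{itemize}
\item An $A$-$B$ path of length $j$ in $G_i$ with both ends in $L_i$ realizes $j$. One in $G_{i-1}$ with both ends in $L_{i-1}$ realizes $j-2$, and one in $G[L_{i+1}]$ realizes $j+2$.
\item The paths in $T$ from a fixed foreign vertex to the vertices of $A\cup B$ in a fixed level all have the same length.
\end{itemize}

Let $C=v_0v_1\ldots v_{m-1}v_0$ be an odd cycle in $G[A\cup B]$, with indices modulo $m$. Its \emph{period} is the least $d\geq1$ such that $v_j$ and $v_{j+d}$ are in the same part for all $j$. Then $d$ divides $m$, and $C$ contains an $A$-$B$ path of every length in $[1,m-1]$ not divisible by $d$. Note that $d=3$ implies $m\geq9$.

\begin{proof}[Proof of Theorem \ref{thmfive}]
Let $G$ be connected and triangle-free, without five consecutive cycle lengths. We show that $G$ is $4$-colorable.

Let $C$ be an induced odd cycle in $G[L_i]$, and take the parts for $V(C)$. Its period $d$ is odd and greater than one, and $d\geq7$ would realize $1,\ldots,6$. This leaves two possibilities.
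\begin{itemize}
\item $d=3$. Then $1,2,4,5,7,8$ are realized, so $3$ and $6$ are not.
\item $d=5$. Then $1,2,3,4$ are realized, so $0$ and $5$ are not.
\end{itemize}
No foreign vertex of $L_i$ is joined to $C$ by a path in $G_i$. Indeed, prolonging a shortest such path by $0,\ldots,4$ edges of $C$ would give five consecutive cycle lengths.

Call a vertex of $C$ a \emph{pivot} of $C$ if its two neighbors on $C$ are in different parts. Pivots exist since $d$ does not divide $2$. Let $v=v_0$ be a pivot. Then $v_{d-1}$ and $v_{-(d-1)}$ are also in different parts. A \emph{tail} is a path in $G_i$ from $v$ to another vertex of $L_i$ that has neither $v_1$ nor $v_{-1}$ as an internal vertex.

\begin{claim}\label{tail}
The vertex $v$ has degree two in $G[L_i]$. If $d=3$, there is no tail of length $2$ or $5$. If $d=5$, there is no tail of length $4$.
\end{claim}

\begin{proof}[Proof of Claim \ref{tail}]
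A third neighbor $z\in L_i$ lies outside $C$, so one of $zv_0v_1\ldots v_{d-1}$ and $zv_0v_{-1}\ldots v_{-(d-1)}$ would realize $d$. Next, consider a tail of length $j$ ending at $z$. One of $v_1,v_{-1}$ is in the part not containing $z$, and hence is not on the tail. Adding it realizes $j+1$.
\end{proof}

\begin{claim}\label{upper}
If $v$ has at least two upper neighbors, then each of them is isolated in $G[L_{i-1}]$.
\end{claim}

\begin{proof}[Proof of Claim \ref{upper}]
Let $z$ be an upper neighbor of $v$ outside the part of $v$, and consider $zv_0\ldots v_jp(v_j)$. If $z$ is foreign, then $j=0,\ldots,4$ give five consecutive cycle lengths. If $z$ is in the other part, then $j=0$ realizes $0$ when $d=5$, and $j=3$ realizes $3$ when $d=3$. So all upper neighbors of $v$ are in the part of $v$.

Suppose that $u,u^*$ are distinct upper neighbors of $v$ and that $u$ has a neighbor $u'\in L_{i-1}$. For $|j|\leq4$, using the arc of length $|j|$ between $v_0$ and $v_j$, put
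\[
P_j=\begin{cases}u'uv_0\ldots v_jp(v_j)&\text{if }p(v_j)\neq u,\\ u'uv_j\ldots v_0u^*&\text{if }p(v_j)=u.\end{cases}
\]
In both cases the last vertex is in $L_{i-1}$ and in the part of $v_j$. So $P_j$ is a path of length $|j|+3$ whenever $u'$ is not in this part. If $u'$ is foreign, then $P_0,\ldots,P_4$ give five consecutive cycle lengths. Otherwise one of $P_{d-1},P_{-(d-1)}$ realizes $d$. Both are impossible.
\end{proof}

Now let $C$ range over the induced odd cycles of all levels. Let $R$ be an inclusion-minimal set of pivots such that $G[L_i-R]$ is bipartite for all $i$. Two adjacent pivots in one level lie on the same cycles of that level, by Claim \ref{tail}. So each $R\cap L_i$ is independent. For $\varepsilon=0,1$, put
\[
V_\varepsilon=\bigcup_{i\equiv\varepsilon}(L_i-R)\ \cup\ \bigcup_{i\not\equiv\varepsilon}(L_i\cap R),
\]
with congruences modulo two. It suffices to show that both $G[V_\varepsilon]$ are bipartite.

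Suppose that $Z$ is an induced odd cycle of $G[V_\varepsilon]$. It meets $R$, and the neighbors on $Z$ of a vertex of $R\cap L_i$ lie in $(L_{i-1}\cup L_{i+1})-R$. Call a vertex of $R\cap V(Z)$ \emph{low} if both its neighbors on $Z$ are upper neighbors. By Claim \ref{upper}, the vertices at distance two along $Z$ from a low vertex are in $R$. As $Z$ is odd, not all vertices of $R\cap V(Z)$ are low.

Choose $v\in R\cap V(Z)\cap L_i$ not low, with $i$ maximum. Let $C$ be a cycle with pivot $v=v_0$, and keep the notation above. Follow $Z$ from $v$ into $L_{i+1}$ until it first returns to $L_i$, obtaining $vw_1\ldots w_sv^*$. Here $v^*\in R$, and possibly $v^*=v$. In particular $v^*\notin\{v_1,v_{-1}\}$. Every $w_j\in R$ is low. Hence either all $w_j$ lie in $L_{i+1}$, or $s\geq3$ is odd and the $w_j$ alternate between $L_{i+1}$ and $R\cap L_{i+2}$. Since $Z$ is induced, $p(w_j)\neq v$ for $j\geq2$, unless $j=s$ and $v^*=v$. If $v^*=v$, then $s$ is even and at least four.

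\medskip
\noindent\textbf{Case 1.} $s\geq3$.

The path $vw_1w_2w_3p(w_3)$ is a tail of length four. So $d=3$, and there is no tail of length five.

Suppose that $w_2\in R\cap L_{i+2}$. Let $q$ be a neighbor of $w_2$ in $L_{i+2}$ and put $q'=p(q)$. As $G$ is triangle-free, $q'\notin\{w_1,w_3\}$. If $p(q')\neq v$, then $vw_1w_2qq'p(q')$ is a tail of length five. Otherwise $vq'qw_2w_3p(w_3)$ is one. Hence all $w_j$ lie in $L_{i+1}$.

If $s=3$, then $vw_1w_2w_3v^*$ followed by an edge of $G[L_i]$ is a tail of length five. So $s\geq4$, and $p(w_4)=v$, since $vw_1\ldots w_4p(w_4)$ is not a tail. Thus $Z=vw_1w_2w_3w_4v$. The vertices $p(w_2)$ and $p(w_3)$ are distinct, and each is the end of tails of lengths three and four with internal vertices in $Z$. As $3$ is not realized, both are in the part of $v$. So one of them, say $z$, is not in $\{v_1,v_{-1}\}$. One of $v_2,v_{-2}$ is in the part not containing $z$. Adding the arc of length two from this vertex to $v$ to the tail of length four realizes $6$, a contradiction.

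\medskip
\noindent\textbf{Case 2.} $s\leq2$.

Now $v^*\neq v$. If $s=1$, there is a tail of length two, so $d=5$. If $s=2$, then $vw_1w_2v^*$ followed by an edge of $G[L_i]$ is a tail of length four, so $d=3$.

Suppose that $v^*$ has a neighbor $a\in L_i-\{v_1,v_{-1}\}$. By Claim \ref{tail}, $a$ lies on the cycle of which $v^*$ is a pivot, and the next vertex $a'$ of that cycle is not $v$. Then $vw_1\ldots w_sv^*aa'$ is a tail of length $s+3$, contrary to Claim \ref{tail}. Hence $v^*$ is adjacent to $v_1$ and $v_{-1}$, and so $v^*\notin V(C)$.

If $d=3$, then one of $v_1,v_{-1}$ is a pivot of $C$ with degree at least three in $G[L_i]$, which is impossible. So $d=5$ and $s=1$. The paths $v_1vw_1v^*v_{-1}v_{-2}$ and $vw_1v^*v_1v_2v_3$ have length five, so neither is an $A$-$B$ path. Since $v_{-2}$ and $v_3$ are in the same part, so are $v_1$ and $v$. By symmetry, so are $v_{-1}$ and $v$. Then $v$ is not a pivot of $C$. This contradiction proves Theorem \ref{thmfive}.
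\end{proof}

\section{Graphs of chromatic number at least six}\label{six}

We will use two results of Gao, Huo and Ma.

\begin{lem}[\cite{GHM} Lemma 3.2]\label{AB}
Let $H$ be a connected graph of minimum degree at least three with a cycle of length $c$. If $(A,B)$ is a partition of $V(H)$ into non-empty sets that is not a bipartition of $H$, then $H$ has $A$-$B$ paths of all lengths in $[1,c-1]$.
\end{lem}

\begin{lem}[\cite{GHM} Lemma 5.2]\label{long}
Let $\delta\geq3$. A $2$-connected triangle-free graph of minimum degree at least $\delta$ either is $K_{\delta,n}$ for some $n\geq\delta$ or has a cycle of length at least $2\delta+2$.
\end{lem}

Consequently, for $\ell\geq4$, a triangle-free $\ell$-critical graph has a cycle of length at least $2\ell$, and it has $A$-$B$ paths of all lengths in $[1,2\ell-1]$ for every partition into non-empty sets $A,B$.

For even $k$ the next theorem is implicit in \cite{GHM}, and for large $k$ much more is true \cite{KSV}. For odd $k$ we let all levels share one color, as was done for $k=5$ in \cite{GHM,Huo}.

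\begin{theo}\label{thmsix}
For $k\geq5$, every triangle-free graph of chromatic number at least $k+1$ contains $k+1$ cycles of consecutive lengths.
\end{theo}

The main step is the following lemma, for which we keep the notation of Section \ref{five}.

\begin{lem}\label{twolevels}
Let $\ell\geq3$ and let $G$ be connected and triangle-free. If an edge joins an $\ell$-critical subgraph $H$ of $G[L_i]$ to an $\ell$-critical subgraph $H'$ of $G[L_{i+1}]$, then $G$ contains $2\ell$ cycles of consecutive lengths.
\end{lem}

\begin{proof}
Suppose not. By changing one parent, we may assume that the given edge belongs to $T$. Then the set $U$ of vertices of $H$ with a child in $H'$ is non-empty. Take the parts $A,B$ for $V(H\cup H')$. An \emph{ear} from $u\in U$ is a path $uw\ldots w'p(w')$, where $w\ldots w'$ is a path in $H'$ and $p(w)=u\neq p(w')$. The children of $u$ in $H'$ form an independent set, and hence a proper subset of $V(H')$.

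\subsection{The case $\ell\geq4$}

Suppose that $H$ lies in one part, say $A$. Some $w\in V(H')$ lies in $B$, and there is a path from $p(w)\notin V(H)$ through $H'$ to a vertex $u\in U$. Since $H$ has a cycle of length at least $2\ell$, we can prolong this path in $H$ by $0,\ldots,2\ell-1$ edges. This realizes $2\ell$ consecutive integers, a contradiction.

So $H$ meets both parts. Then $[1,2\ell-1]$ is realized and $2\ell$ is not. If $H'$ met both parts, it would realize $[3,2\ell+1]$. So we may assume that $V(H')\subseteq A$. Let $P$ be a shortest path in $H$ from $U$ to $B$, with first vertex $u$ and length $j$. By Lemma \ref{AB}, applied to the children of $u$ in $H'$ and their complement, there are ears from $u$ of all lengths in $[3,2\ell+1]$. They end in $A$ and meet $P$ only in $u$. So $[j+3,j+2\ell+1]$ is realized, and in particular $j\geq3$.

Let $u_1$ be a neighbor of $u$ in $H-V(P)$. As $P$ is shortest and $G$ is triangle-free, $u_1$ has at most two neighbors on $P$, so it has a neighbor $u_2$ in $H-V(P)$. Since $j\geq3$, we have $u_2\in A$. Thus $j+2$ is also realized, a contradiction.

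\subsection{The case $\ell=3$}

Now $H=v_0\ldots v_{m-1}v_0$ and $H'=w_0\ldots w_{m'-1}w_0$ are odd cycles of length at least five. Their periods $d,d'$ lie in $\{1,3,5\}$, since a larger period realizes six consecutive integers. Whenever a vertex $u\in U$ is chosen, we index the cycles so that $u=v_0=p(w_0)$.

For $1\leq j<m'$, there is an ear from $u$ of length $j+2$ unless the set of children of $u$ in $H'$ is invariant under rotation by $j$. As $m'$ is odd, there are always ears of lengths $3$ and $4$. Call $u$ \emph{special} if $3$ divides $m'$ and the children of $u$ in $H'$ are exactly the $w_j$ with $3\mid j$. If $u$ is not special, there is an ear from $u$ of length $5$, and also one of length $8$ when $m'\geq7$.

\begin{claim}\label{special}
If $u$ is special, then $p(w_1),p(w_2)\in V(H)$. If moreover $m=5$, then $\{p(w_1),p(w_2)\}=\{v_1,v_{-1}\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{special}]
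Let $z\in\{p(w_1),p(w_2)\}$. There are ears from $u$ to $z$ of lengths $3,4,6,7,9,10$, which form a chain of span seven. So $G-V(H')$ has no two paths from $u$ to $z$ of consecutive lengths. If $z\notin V(H)$, the two arcs of $H$ from $u$ to $v_{(m-1)/2}$, followed by the path in $T$ to $z$, would be such paths. If $m=5$ and $z\in\{v_2,v_{-2}\}$, the two arcs from $u$ to $z$ would be. Finally, $p(w_1)\neq p(w_2)$ as $G$ is triangle-free.
\end{proof}

\noindent\textbf{Case 1.} $d=1$.

Say $V(H)\subseteq A$, and choose $u\in U$. Then $d'\in\{3,5\}$, and $w_j,w_{j-d'}\in B$ for some $0<j<d'$. This gives ears from $u$ of lengths $j+2$ and $d'-j+2$ ending in $B$. These lengths differ by $1$ or $3$. Prolonging both ears by $0,\ldots,4$ edges of $H$ realizes at least six consecutive integers, a contradiction.

\medskip
\noindent\textbf{Case 2.} $d>1$ and $d'=1$.

Say $V(H')\subseteq A$, so all ears end in $A$. Let $v_0\ldots v_j$ be a shortest path in $H$ from $U$ to $B$, and put $u=v_0$. Every ear from $u$ meets this path only in $u$.

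Suppose that $d=5$. Then $1,2,3,4$ are realized and $j\leq2$. If $j=2$, the ears of lengths $3$ and $4$ realize $5$ and $6$. So $j=1$. The ear of length $4$ realizes $5$, so $6$ is not realized. This forces $m=5$, and it forces $u$ to be special. By Claim \ref{special}, $v_1\in U\subseteq A$, a contradiction.

So $d=3$. Then $4,5,7,8$ are realized, $j=1$, and $v_1,v_{-2}\in B$. If $u$ is not special, take an ear of length $5$ together with the arc $v_0v_1$. If $u$ is special, there are ears of length $4$ to both $p(w_1)$ and $p(w_2)$; take one not ending at $v_{-1}$, together with the arc $v_0v_{-1}v_{-2}$. Either way we obtain an $A$-$B$ path realizing $6$. Let $z$ be its end in $A$. Prolong the arc by three edges of $H$ if this does not meet $z$. If it does, then $z$ is at most four steps from $u$ in the direction of the arc. In that case we instead add three edges of $H$ at $z$ in the same direction, which is possible as $m\geq9$. So $9$ is realized as well, a contradiction.

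\medskip
\noindent\textbf{Case 3.} $d>1$ and $d'>1$.

The cycle $H$ realizes $1,2,4$ and $H'$ realizes $3,4,6$. So $5$ is not realized, which forces $d=5$ and $d'=3$. Then $H'$ realizes $6,7,9,10$. Hence $m=5$, since otherwise $H$ realizes $8$ and $11$. By symmetry, assume that every third vertex of $H'$ is in $A$ and the others are in $B$.

Suppose that there is $u\in U\cap B$. We may assume that $w_0,w_1\in B$ and $w_{-1},w_2\in A$. As $5$ is not realized, the ear $uw_0w_1w_2p(w_2)$ shows that $v_1,v_{-1}\in A$. The ear $uw_0w_1p(w_1)$ then shows that $v_2,v_{-2}\in B$. One of the arcs $v_0v_1v_2$ and $v_0v_{-1}v_{-2}$ avoids $p(w_{-1})$. With the ear $uw_0w_{-1}p(w_{-1})$ it realizes $5$, a contradiction.

So $U\subseteq A$. Choose $u\in U$. Then $p(w_1)$ and $p(w_2)$ lie in $B$, and hence outside $H$. By Claim \ref{special}, $u$ is not special. Since $5$ is not realized, the ears $uw_0w_1p(w_1)$ and $uw_0w_1w_2p(w_2)$ show that $V(H)-\{u\}\subseteq B$. There are ears from $u$ of lengths $5$ and $8$. As $d'=3$, they end in $A$, and hence outside $H$. Prolonging them by $1,\ldots,4$ edges of $H$ realizes $[6,12]$. This contradiction proves Lemma \ref{twolevels}.
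\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsix}]
Let $G$ be connected and triangle-free, without $k+1$ consecutive cycle lengths, and put $\ell=\lceil k/2\rceil\geq3$. By Lemmas \ref{AB} and \ref{long}, an $(\ell+1)$-critical subgraph of a level would realize $[1,2\ell+1]$. So every level is $\ell$-colorable. If $k$ is even, using disjoint sets of colors on the even and the odd levels gives $\chi(G)\leq2\ell=k$.

Let $k=2\ell-1$. For each $i$, choose a minimal independent set $R_i\subseteq L_i$ such that $G[L_i-R_i]$ is $(\ell-1)$-colorable. By minimality, every vertex of $R_i$ lies in an $\ell$-critical subgraph of $G[L_i]$. By Lemma \ref{twolevels}, $\bigcup_iR_i$ is independent. Hence $\chi(G)\leq2(\ell-1)+1=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a non-complete $(k+1)$-critical graph. It is $2$-connected, has minimum degree at least $k$, and has at least $k+2$ vertices. If it had exactly $k+2$ vertices, its complement would be a matching. This matching would have one edge because $\chi(G)=k+1$, and then $G$ would properly contain $K_{k+1}$. So $|V(G)|\geq k+3$. If $G$ contains a triangle, apply Theorem \ref{tri}. Otherwise apply Theorem \ref{thmfive} for $k=4$ and Theorem \ref{thmsix} for $k\geq5$.
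\end{proof}

\end{document}
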